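\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\ideal}{{\mathcal I}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\sing}{\operatorname{Sing}}

\begin{document}

\title{Smooth surfaces of $\p^4$ on non-normal hypersurfaces, and $k$-normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth surface lying on a non-normal hypersurface of degree $s$ of
$\p^4$ is shown to have degree $d<4s^4$. It is deduced that, for given
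$k$ and $s$, the smooth surfaces on a hypersurface of degree $s$ that
are not $k$-normal form finitely many families. The dependence on $s$
is then removed for surfaces cut out set-theoretically in degree less
than $d/(ck)$, where $c$ is an absolute constant.
\end{abstract}

\section{Introduction}

Let $X\subset\p^4$ be a smooth irreducible complex surface of degree
$d$. Ellingsrud and Peskine \cite{ep} proved that $d$ is bounded if $X$
is not of general type, by reducing to surfaces on a hypersurface $Y$ of
small degree $s$. Their work drew attention to the problem of deciding
which hypersurfaces carry smooth surfaces of large degree. Quadrics had
been studied by Roth \cite{roth}, and cubics were treated by Koelblen
\cite{koelblen}. See \cite{nr} for further results when $s\leq5$, and
\cite{efg} for hypersurfaces of $\p^n$ with $n\geq5$.

A hypersurface with isolated singularities contains smooth surfaces of
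arbitrarily large degree, and so do some hypersurfaces singular along a
curve. The case of a two-dimensional singular locus, i.e. of a
non-normal $Y$, was taken up by Ellia and Folegatti \cite{ef}. Under the
assumption $q(X)=0$, they bounded $d$ when $Y$ contains a plane with
multiplicity $s-2$, and when $Y$ is a quartic. In this paper we settle
the problem for every hypersurface and with no assumption on $X$.

\bigskip

\noindent{\bf Theorem \ref{main}}\hspace{0.2cm} Let $Y\subset\p^4$ be an
integral hypersurface of degree $s$ containing a smooth surface of
degree $d$. If $Y$ is not normal, then $d<4s^4$.

\bigskip

The proof applies the Hodge index theorem on two surfaces of $Y$: a
hyperplane section, and the surface residual to the singular locus in a
complete intersection. The first shows that $X$ meets the singular
locus nearly as a complete intersection would. The second shows that
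this is incompatible with the double point formula.

Theorem \ref{main} is closely related to $k$-normality, i.e. to the
surjectivity of $H^0(\an_{\p^4}(k))\to H^0(\an_X(k))$. By Severi's
theorem \cite{severi}, only the Veronese surface fails to be $1$-normal.
Zak \cite{zak} extended this to higher dimension. The results for
$k\geq2$ in \cite{pls} and \cite{ao} require the dimension to be large
in terms of $k$, so they do not apply to surfaces. It is natural to ask
whether the surfaces that are not $k$-normal form finitely many families
for each $k$. In this direction we obtain the following.

\bigskip

\noindent{\bf Theorem \ref{knormal}}\hspace{0.2cm} There is an absolute
constant $c$ with the following property. Let $X\subset\p^4$ be a smooth
surface of degree $d$ that is not $k$-normal, and let $s$ be the least
degree of a hypersurface containing $X$. Then:
\begin{itemize}
\item[(i)] $d\leq ck^2s^2$;
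\item[(ii)] if $d>ck^8$, there are coprime forms $q,p$ of degrees
$r\geq1$ and $r+k\leq ck$ such that the curve $X\cap\{q=0\}$ lies on the
surface $\{p=q=0\}$. In this case $X$ is not a set-theoretic
intersection of hypersurfaces of degree less than $d/(ck)$.
\end{itemize}

\bigskip

Part (i) answers the question for surfaces on hypersurfaces of any given
degree. Part (ii) answers it for all surfaces except those that need
equations of degree comparable to $d$, the largest possible order of
magnitude. We have not been able to exclude these, so the unrestricted
finiteness statement is not proved here.

For (ii) we extend a section of $\an_X(k)$, with small poles, to the
infinitesimal neighbourhoods of $X$. We count sections on these
neighbourhoods as in Hartshorne \cite{hart}, and we control their poles
by differentiation, in the spirit of \cite{ekl}.

\section{Preliminaries}

Let $X\subset\p^4$ be a smooth irreducible surface of degree $d$ over
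$\C$. We denote by $H$ the hyperplane class, by $K$ the canonical class,
by $N$ the normal bundle, and we put $A=\det N=K+5H$. Pull-backs of
divisor classes keep their names. Let $S=\C[x_0,\ldots,x_4]$ and let
$I\subset S$ be the ideal of $X$. The bundle $N(-1)$ is globally
generated. The double point formula says that $c_2(N)=d^2$, that is,
\begin{equation}\label{dpf}
d^2=10d+5H\cdot K+K^2-c_2(X).
\end{equation}

Our first lemma is a variant of the positivity argument of \cite{ep} and
\cite{efg}, Lemma 1.1.

\begin{lem}\label{pos}
\begin{itemize}
\item[(i)] If $H^0((\sym^jN^*)(l))\neq0$, then $lA\cdot H\geq jd^2$.
\item[(ii)] Let $\pi:\widetilde X\to X$ be a birational morphism of
smooth surfaces. Every quotient line bundle $L$ of $\pi^*N$ is nef and
satisfies $A\cdot L\geq d^2$.
\end{itemize}
\end{lem}

\begin{proof}
The tautological class $\xi$ on $\p(N)$ is ample, $\xi^3=A^2-d^2$, and
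$\xi^2\cdot D=A\cdot D$ for any divisor $D$ on $X$. As $N^*=N(-A)$, in
(i) the class $j(\xi-A)+lH$ is effective, and we intersect it with
$\xi^2$. In (ii), $L$ is globally generated and
$d^2=c_2(N)=(A-L)\cdot L$.
\end{proof}

\begin{lem}\label{adj}
Let $T$ be an irreducible component of a complete intersection surface
$W\subset\p^4$ of type $(a,b)$. Let $C\subset T$ be an irreducible curve
of geometric genus $g$, not contained in $\sing W$. Let $\widetilde C$
be its strict transform in the minimal resolution $\widetilde T$ of the
normalization $T^\nu$. Then
$$\widetilde C^2\geq 2g-2-(a+b-5)\deg C.$$
\end{lem}

\begin{proof}
Write $K_{\widetilde T}=(a+b-5)H-D$ with $D$ supported over $\sing W$.
The image of $D$ in $T^\nu$ is effective, by duality for the finite map
$T^\nu\to W$. Since $K_{\widetilde T}$ is nef over $T^\nu$, the
negativity lemma shows that $D$ is effective. Thus
$D\cdot\widetilde C\geq0$, and we conclude by adjunction.
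\end{proof}

Let $C$ be a smooth curve mapped birationally onto a non-degenerate
curve of degree $e$ in $\p^n$, $n\geq2$. For a divisor $D$ on $C$ put
$$\rho(D)=h^0(D)-h^0(D-H).$$
This is the number of conditions imposed on $|D|$ by a general
hyperplane section. The uniform position theorem gives the following
well-known inequality (see \cite{harris}, Ch. 3).

\begin{lem}[Castelnuovo-Harris]\label{cast}
If $D$ and $D'$ are effective, then
$$\rho(D+D')\geq\min\{e,\ \rho(D)+\rho(D')-1\}.$$
\end{lem}

\section{Surfaces $X\subset\p^4$ lying on a non-normal hypersurface}
\label{nonnormal}

Let $Y=\{F=0\}$ be an integral hypersurface of degree $s$ with
$X\subset Y$ and $X\not\subset\sing Y$. Then $dF$ is a non-zero section
of $N^*(s)$, so Lemma \ref{pos} gives
\begin{equation}\label{AH}
A\cdot H\geq d^2/s.
\end{equation}
Let $C\subset T$ be the sections of $X\subset Y$ by a general
hyperplane. Since $2g(C)-2=A\cdot H-4d$, Lemma \ref{adj} gives
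\begin{equation}\label{C2}
\widetilde C^2\geq d^2/s-sd
\end{equation}
on $\widetilde T$. For a $\mathbb Q$-divisor $B$ on $\widetilde T$ put
$\|B\|^2=(H\cdot B)^2/s-B^2$. By the Hodge index theorem this is a
positive semidefinite form vanishing on $H$, and
$\|\widetilde C\|^2\leq sd$ by (\ref{C2}). Hence
\begin{equation}\label{cs}
B\cdot\widetilde C\leq\frac ds\,H\cdot B+\|B\|\sqrt{sd}.
\end{equation}

\begin{nota}
Let $V\subset S_{s-1}$ be a subspace containing the partial derivatives
of $F$. We denote by $\Phi$ the pull-back to $\widetilde T$, in the
sense of Mumford \cite{mumford}, of the fixed part of $V$ on $T^\nu$,
and we put
$$j=H\cdot\Phi,\qquad y=1-\frac j{s^2},\qquad
\beta=\frac{\|\Phi\|}{\sqrt{sd}}.$$
Mumford's pull-back preserves effective divisors and nef divisors. In
particular $(s-1)H-\Phi$ is nef, so $y\geq1/s$.
\end{nota}

\begin{prop}\label{key}
We have
$$\frac j{s^2}\leq2\beta+\frac{\beta^2}y+\frac{2s^2}d.$$
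Furthermore, if $uH-A$ is effective, then $y+\beta\geq d/(su)$.
\end{prop}

\begin{proof}
Let $G$ be a general element of $S_1\cdot V\subset S_s$. Let $T'$ and
$C'$ be the moving parts of the divisors cut by $G$ on $Y$ and on $X$.
The system $S_1\cdot V$ maps both $Y$ and $X$ birationally, so $T'$ and
$C'$ are integral by Bertini's theorem. Moreover $C'\subset T'$, the
complete intersection $\{F=G=0\}$ is smooth at a general point of $C'$,
and $\deg T'=s^2-j=s^2y$.

Let $\pi:\widetilde X\to X$ be a sequence of blow-ups making invertible
both the ideal generated by $V$ and the ideal generated by the partial
derivatives of $F$. The image $L$ of
$dF:\pi^*N\to\an_{\widetilde X}(s)$ is a line bundle. The strict
transform $L'$ of $C'$ is a smooth curve that moves without base points,
and $L'-L$ is effective. Lemma \ref{pos} and adjunction yield
$$A\cdot C'\geq A\cdot L\geq d^2,\qquad
2g(L')-2=(K_{\widetilde X}+L')\cdot L'\geq K\cdot C'.$$
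By Lemma \ref{adj}, the strict transform of $C'$ in $\widetilde{T'}$ has
self-intersection at least
$$K\cdot C'-(2s-5)\deg C'=A\cdot C'-2s\deg C'\geq d^2-2s^2d.$$
The Hodge index theorem on $\widetilde{T'}$ now gives
\begin{equation}\label{lower}
(\deg C')^2\geq s^2y\,(d^2-2s^2d).
\end{equation}

On the other hand, $\deg C'$ is the number of zeros of $G$ on $C$
outside the base locus of $V$. The $\mathbb Q$-divisor
$\operatorname{div}(G)-\Phi$ on $\widetilde T$ is effective and does not
contain $\widetilde C$. So (\ref{cs}) gives
\begin{equation}\label{upper}
\deg C'\leq(sH-\Phi)\cdot\widetilde C\leq sd\,(y+\beta).
\end{equation}
From (\ref{lower}) and (\ref{upper}) we get
$y(1-2s^2/d)\leq(y+\beta)^2$, which is the first assertion. If $uH-A$ is
effective, then $u\deg C'\geq A\cdot C'\geq d^2$ because $C'$ is nef.
The second assertion follows from (\ref{upper}).
\end{proof}

It remains to choose $V$.

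\begin{thm}\label{main}
Let $Y\subset\p^4$ be an integral hypersurface of degree $s$ containing
a smooth surface of degree $d$. If $Y$ is not normal, then $d<4s^4$.
\end{thm}

\begin{proof}
Let $X$ be the surface. If $X\subset\sing Y$, then a general plane
section of $Y$ has at least $d$ singular points, so $d<s^2$. Assume
$X\not\subset\sing Y$.

By Serre's criterion $\sing Y$ contains an irreducible surface $\Sigma$,
say of degree $\sigma$. Take $V=H^0(\ideal_\Sigma(s-1))$. A general
plane section of $Y$ has $\sigma$ singular points on $\Sigma$, so
$j\geq2\sigma$.

Put $m=\min\{\sigma,s-1\}$. We claim that $mH-\Phi$ is nef. This is
already known if $m=s-1$. If $m=\sigma$, the cones of degree $\sigma$
over $\Sigma$ cut it out set-theoretically and generate its ideal at its
smooth points. Hence they have the same fixed part as $V$ on $T^\nu$,
and the claim follows. Therefore
$$\|\Phi\|^2=\|mH-\Phi\|^2\leq(ms-j)^2/s\leq m^2s.$$
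So $\beta\leq\sigma/\sqrt d$ and $\beta^2/y\leq sm^2/d\leq\sigma s^2/d$.
Proposition \ref{key} gives
$$\frac{2\sigma}{s^2}\leq\frac{2\sigma}{\sqrt d}+\frac{3\sigma s^2}d,$$
which is false for $d\geq4s^4$.
\end{proof}

Cutting with general hyperplanes, we obtain the same bound in every
dimension.

\begin{cor}
A smooth subvariety of codimension two of $\p^n$, $n\geq4$, lying on a
non-normal integral hypersurface of degree $s$ has degree less than
$4s^4$.
\end{cor}

\begin{ex}
Let $f,g$ be general forms of degree $s-2$. The hypersurface
$x_0^2f+x_1^2g=0$ is singular along a plane and contains the smooth
surface $f=g=0$. So any bound in Theorem \ref{main} is at least
$(s-2)^2$. No bound exists for hypersurfaces singular along a curve: the
quadric of rank $3$ contains smooth surfaces of every odd degree (see
\cite{ilic}).
\end{ex}

\section{The $k$-normality of surfaces in $\p^4$}

From now on $s$ is the least degree of a hypersurface $Y=\{F=0\}$
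containing $X$. Then $Y$ is integral, $X\not\subset\sing Y$ and
$s\leq d$. Surfaces in $\p^3$ are projectively normal, so we assume
$s\geq2$. We keep the notation of Section \ref{nonnormal}.

\begin{nota}
We write $a\lesssim b$ if $a\leq cb$ for an absolute constant $c>0$. In
contrast, the threshold implied in $l\gg0$ may depend on $X$.
\end{nota}

Estimates like the next one are known in any codimension (cf. \cite{cp},
\cite{walsh}). In our case the proof is elementary.

\begin{lem}\label{u}
We have $s^2\leq12d$. There is a form $G\in I$, prime to $F$, such that
$u=s+\deg G$ satisfies $u\lesssim d/s$ and $uH-A$ is effective. In
particular $A\cdot H\lesssim d^2/s$.
\end{lem}

\begin{proof}
Restricting to $C$ we find $h^0(\an_X(l))\leq d\binom{l+2}2$. For
$l=s-1$ this gives $(s+2)(s+3)\leq12d$. For $l\geq s$ we have
\begin{equation}\label{hY}
\dim(S/F)_l\geq s\binom{l-s+4}3.
\end{equation}
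If $l=\lceil24d/s\rceil$, then $l\geq2s$ and (\ref{hY}) exceeds
$d\binom{l+2}2$. So some $G\in I_l$ is prime to $F$. By B\'ezout's
theorem, $G|_Y$ vanishes along $X$ to order at most $sl/d\leq25$.

The derivations $(\partial_iF)\partial_j-(\partial_jF)\partial_i$ span
the tangent spaces to the cone over $Y$ at its smooth points, and they
raise degrees by $s-2$. Applying at most $24$ of them to $G$, we may
assume that the order is one. Then $dF\wedge dG$ is a non-zero section
of $\an_X(uH-A)$, and $u\leq25(s+d/s)\lesssim d/s$.
\end{proof}

\begin{lem}\label{h0}
If $24ls\leq d$, then $h^0(\an_X(l))\leq\frac43s\binom{l+3}3$.
\end{lem}

\begin{proof}
On the curve $C$ we have $g(C)=\sum_{n\geq1}(d-\rho(nH))$. Fix
$1\leq i\leq l$ and put $b=\rho(iH)-1$. Lemma \ref{cast} gives
$\rho(nH)\geq\min\{d,\lfloor n/i\rfloor b\}$. Together with (\ref{AH}),
this yields
$$\frac{d^2}{2s}-2d\leq g(C)\leq i\Big(d+\frac{d^2}{2b}\Big).$$
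Since $(i+2)d\leq d^2/(8s)$, we get $b\leq\frac43is$. Thus
$\rho(iH)\leq\frac43s(i+1)$ for $0\leq i\leq l$, and we sum twice.
\end{proof}

\subsection{Case $s$ small}

\begin{prop}\label{small}
If $X$ is not $k$-normal, then $d\lesssim k^2s^2$.
\end{prop}

\begin{proof}
Let $t\in H^0(\an_X(k))$ be a section not induced by a form. Suppose
that $d\geq ck^2s^2$ with $c\geq480$. We show that $c$ is bounded.

We first extend $t$ to a rational section on $Y$. Put $l=10(s+k)$. By
(\ref{hY}) and Lemma \ref{h0},
$$\dim(S/F)_l+\dim(S/F)_{l-k}>h^0(\an_X(l)).$$
So $p=qt$ on $X$ for some $p\in S_l$ and $q\in S_{l-k}$, not both
divisible by $F$. Since $ls<d$, neither of them vanishes on $X$. Then
$\tilde t=p/q$ is a rational section of $\an_Y(k)$ inducing $t$. Let
$\Gamma$ be the normalization of a general plane section $\Gamma_0$ of
$Y$, and let $\Delta$ be the divisor of poles of $\tilde t$ on $\Gamma$.

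To bound $\Delta$, blow up $\widetilde T$ at the base points of the
moving part of the system spanned by $qS_k$ and $p$, until this moving
part $M$ is free. Then $M$ is linearly equivalent to the sum of $kH$ and
the divisor of poles of $\tilde t$. Hence
$M^2\geq kH\cdot M=k(ks+\deg\Delta)$. Let $\widehat C$ be the strict
transform of the smooth curve $\widetilde C$. Since $t$ is regular,
$M\cdot\widehat C=kd$. At most $ld$ of the blow-ups are centred on the
curve, because each of them lowers its intersection number with the
moving part. So $\widehat C^2\geq d^2/s-(s+l)d$ by (\ref{C2}), and the
Hodge index theorem gives
$$\Big(1+\frac{\deg\Delta}{ks}\Big)\Big(1-\frac{s(s+l)}d\Big)\leq1.$$
Therefore
$$\deg\Delta\leq\frac{2ks^2(s+l)}d\leq\frac{22(s+k)}{ck}.$$

If $s\leq8k$, then $\Delta=0$, and $Y$ is normal by Theorem \ref{main}.
Thus $\tilde t$ is a regular section of $\an_Y(k)$, hence a form, a
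contradiction. So $s>8k$, and then $\deg\Delta\leq s/8$.

We claim that $\tilde t|_\Gamma$ is not induced by a form. This is clear
if $\Delta\neq0$. Otherwise $\tilde t$ is regular on the normalization
$\nu:Y^\nu\to Y$ but not on $Y$. As $Y$ is Cohen-Macaulay, $\tilde t$
generates a subsheaf of $(\nu_*\an_{Y^\nu}/\an_Y)(k)$ with
two-dimensional support. Its restriction to a general plane is a
non-zero subsheaf of $(\nu_*\an_\Gamma/\an_{\Gamma_0})(k)$, which proves
the claim.

We now work on $\Gamma$. By the claim there is a least integer $k'$,
with $0\leq k'\leq k$, such that $h^0(k'H+\Delta)>\binom{k'+2}2$. Since
$h^0(\Delta-H)=0$, we have $\rho(k'H+\Delta)\geq k'+2$. Put
$i=\lfloor s/(4k)\rfloor$ and $n=\lfloor s/2\rfloor$. By Lemma
\ref{cast}, $\rho(aH+i\Delta)$ is at least $a+1$ for $0\leq a\leq n$,
and at least $a+i+1$ for $ik\leq a\leq n$. Writing
$\delta=p_a(\Gamma_0)-g(\Gamma)$, we obtain
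$$\binom{n+2}2+\frac{is}4\leq h^0(nH+i\Delta)
\leq\binom{n+2}2+\delta+i\deg\Delta.$$
Hence $\delta\geq is/8\geq s^2/(64k)$.

Finally we apply Proposition \ref{key} to the span $V$ of the partial
derivatives of $F$. They lie in the conductor of $Y$, so their
restrictions lie in the conductor of $\Gamma_0$, and $j\geq2\delta$. As
$(s-1)H-\Phi$ is nef, $\|\Phi\|^2\leq s^3$ and
$\beta\leq s/\sqrt d\leq1/(k\sqrt c)$. By Lemma \ref{u} we have
$y+\beta\gtrsim1$, so $y\gtrsim1$ if $c$ is large. Then
$$\frac1k\lesssim\frac j{s^2}\lesssim\frac1{k\sqrt c},$$
and $c$ is bounded.
\end{proof}

\subsection{Case $s$ large}

In this subsection we assume
\begin{equation}\label{hyp}
kd\leq\varepsilon s^3,
\end{equation}
where the absolute constant $\varepsilon>0$ is chosen small enough after
all the other constants. In particular $k\leq12\varepsilon s$ by Lemma
\ref{u}, so $s$ is as large as we need.

\begin{lem}\label{count}
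There are absolute constants $\varepsilon_0>0$ and $c_0\geq1$ such that,
for every integer $0\leq b\leq\varepsilon_0s$:
\begin{itemize}
\item[(i)] if $H^0((\sym^jN^*)(l+bj))\neq0$, then $j\leq c_0l/s$;
\item[(ii)] $\sum_{j\geq0}h^0((\sym^jN^*)(l+bj))\lesssim l^4$ for
$l\gg0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Lemmas \ref{pos} and \ref{u}.

Let $\mu_1\leq\mu_2$ be the Harder-Narasimhan slopes of $N$ with respect
to $H$. By (\ref{AH}), $\mu_2\geq d^2/(2s)\gtrsim sd$. If $N$ is
unstable, its destabilizing quotient gives a quotient line bundle $L$ on
a blow-up of $X$. Then Lemmas \ref{pos} and \ref{u} yield
$\mu_1=H\cdot L\geq A\cdot L/u\gtrsim sd$. So in any case
$\mu_1\gtrsim sd$ and $\mu_1\mu_2\gtrsim d^3$. For small
$\varepsilon_0$, the slopes $\mu_i'=\mu_i-bd$ of $N(-b)$ satisfy the
same estimates.

Let $D\in|rH|$ be a general curve with $r$ large. We use the
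Mehta-Ramanathan theorem and the semistability of symmetric powers of a
semistable bundle (see \cite{hl}). They show that
$(\sym^jN^*)(l+bj)|_D$ is filtered by semistable bundles whose slopes,
counted with their ranks, are $r(ld-j_1\mu_1'-j_2\mu_2')$ for
$j_1+j_2=j$. A semistable bundle of slope $\mu$ on a curve has no
sections if $\mu<0$, and at most $\mu+1$ times its rank otherwise.
Restrict to $D$ repeatedly until $l$ becomes negative. We find that the
sum in (ii) is at most
$$\Big(\frac lr+1\Big)(rld+1)\Big(\frac{ld}{\mu_1'}+1\Big)
\Big(\frac{ld}{\mu_2'}+1\Big),$$
which is asymptotic to $l^4d^3/(\mu_1'\mu_2')$.
\end{proof}

\begin{nota}
Let $X_a$ be the subscheme defined by $\ideal_X^a$, and put
$R^{(a)}=\bigoplus_lH^0(\an_{X_a}(l))$. Let $S_I$ be the localization of
$S$ at the prime $I$, and let $\widehat S$ be its completion. Since
$X_a$ has no embedded points, $R^{(a)}\subset S_I/I^aS_I$. The partial
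derivatives $\partial_i$ map $R^{(a+1)}$ to $R^{(a)}$. By \emph{order}
we mean $I$-adic order.
\end{nota}

Taking $b=0$ in Lemma \ref{count}, we see that a non-zero element of
degree $l$ of $S$ or of $R^{(a)}$ has order at most $c_0l/s$. We also
see that $\dim R^{(a)}_l\lesssim l^4$ for $l\gg0$, uniformly in $a$.

\begin{lem}\label{coh}
\begin{itemize}
\item[(i)] For $l\gg0$ we have $H^1(\an_{X_a}(-l))=0$ for all $a$.
\item[(ii)] There is an integer $v\gtrsim s$ such that
$H^2(\an_{X_n}(nv))\neq0$ for $n\gg0$.
\end{itemize}
\end{lem}

\begin{proof}
The dual of $H^1((\sym^jN^*)(-l))$ is
$$H^1\big(\p(N),K_{\p(N)}+(j+2)\xi+lH-A\big).$$
By Kodaira's theorem it vanishes for all $j\geq0$ once $lH-A$ is nef.
This gives (i).

Since $s$ is large, (\ref{dpf}) and Lemma \ref{u} give
$K^2-c_2(X)\geq d^2/2>6$. So $X$ is not birationally ruled. Hence
$H\cdot K\geq0$, and $K^2\leq3c_2(X)$ by the Bogomolov-Miyaoka-Yau
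inequality (see \cite{bhpv}). It follows that
$$A^2-d^2=c_2(X)+5H\cdot K+15d\geq d^2/4.$$
Summing the Riemann-Roch formula for $j(\xi-A)+nvH$ on $\p(N)$ over
$j<n$, we get
$$\chi(\an_{X_n}(nv))=\Big(\frac{A^2-d^2}{24}-\frac{vA\cdot H}6
+\frac{v^2d}4\Big)n^4+O(n^3).$$
Take $v=\lfloor\varepsilon_1s\rfloor$ for a small absolute constant
$\varepsilon_1$. The coefficient of $n^4$ is then at least $d^2/100$,
whereas
$h^0(\an_{X_n}(nv))\lesssim v^4n^4\leq144\varepsilon_1^4d^2n^4$. This
gives (ii).
\end{proof}

Fix a non-zero $t\in H^0(\an_X(k))$, and let $\theta$ be a variable of
degree $k$.

\begin{lem}\label{eq}
There is an irreducible homogeneous $P\in S[\theta]$ of degree
$m\lesssim k$ such that $P(t)=0$ and $P'(t)\neq0$ on $X$. Let
$\hat t\in\widehat S$ be the root of $P$ lifting $t$. Then:
\begin{itemize}
\item[(i)] a non-zero element of degree $l$ of
$S[\hat t\,]\cong S[\theta]/(P)$ has order at most $c_0l/s$;
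\item[(ii)] there is a non-zero form $g$ with $\deg g\lesssim k$ such
that, for every $a$, the class of $g^{3a}\hat t$ modulo $I^a$ belongs to
$R^{(a)}$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\dim S[\theta]_m\gtrsim m^5/k$. By Lemma \ref{h0} and
(\ref{hyp}), $t$ satisfies a homogeneous equation $P$ of degree
$m\lesssim\sqrt{ks}$. Thus $m<s$ and $m\leq\varepsilon_0s$. Take $m$
minimal. Then $P$ is irreducible, it involves $\theta$, and
$P'(t)\neq0$. Hensel's lemma provides $\hat t$.

The derivations $P'(\hat t)\partial_i$ of $\widehat S$ preserve
$S[\hat t\,]$ and raise degrees by $m-k-1$. Let $f\in S[\hat t\,]$ have
degree $l$ and order $j$. Applying $j$ of these derivations, we see that
the class of $P'(\hat t)^j\partial^\alpha f$ modulo $I$ is regular on
$X$ whenever $|\alpha|=j$. Recall that $N^*$ is a subbundle of
$\an_X(-1)^{\oplus5}$. So the leading form of $f$, multiplied by
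$P'(t)^j$, is a non-zero section of $(\sym^jN^*)(l+j(m-k))$. Lemma
\ref{count} now gives (i), and also $\dim S[\hat t\,]_l\lesssim l^4$.
This dimension is asymptotic to $ml^4/(24k)$, so $m\lesssim k$.

In particular the degree of $P$ in $\theta$ is absolutely bounded. Hence
the resultant $g\in(P,P')$ of $P$ and $P'$ is a non-zero form of degree
$\lesssim k$. On a standard affine chart, lift $t$ to a section $t_0$ of
$\an_{\p^4}(k)$ and write $\hat t=t_0+P'(t_0)z$. By Taylor's formula,
$z$ is a power series in $P(t_0)/P'(t_0)^2$ with regular coefficients.
So $P'(t_0)^{2a}\hat t$ is regular modulo $I^a$. Since
$g^{3a}\in(P'(t_0)^{2a})+I^a$ on the chart, (ii) follows.
\end{proof}

We want to show that $P$ is linear in $\theta$. The next proposition
lets us treat the elements of moderate degree of $R^{(a)}$, modulo
rational ones, as elements of a free module. By a \emph{connection} we
just mean operators $\nabla_0,\ldots,\nabla_4$ satisfying the Leibniz
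rule for $\partial_0,\ldots,\partial_4$. A finite $S_I$-module with a
connection is free, because its Fitting ideals are stable under the
$\partial_i$ (cf. \cite{katz}, Prop. 8.8). All relations below are
homogeneous with coefficients in $S$, and the degree of a relation is
the common degree of its terms.

\begin{prop}\label{conn}
For $l\gg0$ there exist a positive integer $a\lesssim l/s$, a finite
free $S_I$-module $M$ with a connection, and a map $\kappa$ from the set
of homogeneous elements of degree at most $l$ of $R^{(a)}$ to $M$, such
that:
\begin{itemize}
\item[(i)] $\kappa(1)=0$, and every relation $\sum_{i=1}^4b_i\psi_i=0$
of degree at most $l$ implies $\sum b_i\kappa(\psi_i)=0$;
\item[(ii)] $\kappa(\partial_i\psi)=\nabla_i\kappa(\psi)$ for
$\psi\in R^{(a+1)}$ of degree at most $l$;
\item[(iii)] if $\kappa(\psi)\in I^aM$, then there is a relation
$b_0\psi=b_1$ of degree less than $as/c_0$, with $b_0,b_1\in S$ and
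$b_0\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Call a family of homogeneous elements of degree at most $l$ of some
$R^{(n)}$ \emph{$\mu$-free} if it satisfies no non-trivial relation of
degree at most $\mu$. A $2l$-free family of $w$ elements has
$w\binom{l+4}4\leq\dim R^{(n)}_{2l}$. So $w\leq w_0$ for an absolute
integer $w_0$. Put
$$\lambda=2w_0+3,\quad \mu_*=2l\lambda^{w_0},\quad
e=\lfloor c_0\mu_*/s\rfloor+1,\quad a=(w_0+1)e.$$
Non-zero elements of degree at most $\mu_*$ have order less than $e$.
Hence, as long as degrees stay at most $\mu_*$, the restriction
$R^{(n)}\to R^{(e)}$ is injective for $n\geq e$, and so is
multiplication by a non-zero form on $R^{(e)}$.

For $n\geq e$, let $U_n\subset R^{(e)}$ be the set of homogeneous
elements of degree at most $l$ coming from $R^{(n)}$. Let $w(n,\mu)$ be
the largest size of a $\mu$-free family in $U_n$. The numbers
$w((i+1)e,2l\lambda^i)$, for $0\leq i\leq w_0$, are non-increasing and
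lie in $[1,w_0]$. So two consecutive ones coincide, say
$$w(n,\mu)=w(n+e,\lambda\mu)=w,\qquad n+e\leq a,\quad
2l\leq\mu\leq\mu_*/\lambda.$$
Choose a $\lambda\mu$-free family $\eta_1,\ldots,\eta_w$ in $U_{n+e}$.
Every $\psi\in U_n$ satisfies a relation $b_\psi\psi=\sum f_i\eta_i$ of
degree at most $\mu$ with $b_\psi\neq0$. Let $\K$ be the fraction field
of $S$ and set
$$\kappa'(\psi)=(f_1/b_\psi,\ldots,f_w/b_\psi)\in\K^w.$$
This is well defined, and $\kappa'$ respects every relation in $U_n$ of
degree at most $\mu$ with at most $\lambda-1$ terms. Indeed, multiplying
such a relation by the corresponding forms $b_\psi$ gives a relation of
degree at most $\lambda\mu$ among the $\eta_i$.

Define a connection on $\K^w$ by
$\nabla_i\kappa'(\eta_j)=\kappa'(\partial_i\eta_j)$. If
$\psi\in U_{n+1}$, the relation defining $\kappa'(\psi)$ holds in
$R^{(n+1)}$. Its derivative has at most $2w+2$ terms, so
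$\kappa'(\partial_i\psi)=\nabla_i\kappa'(\psi)$.

The map $\kappa'$ is linear on the elements of degree $l$ of $U_n$. So
the least common denominator $b$ of the image of a general one is a
denominator for all of them, and $\deg b\leq\mu$. Multiplying by powers
of each $x_i$, we see that $b$ also serves in lower degrees. Let $M_j$
be the $S$-module generated by $\kappa'(U_j)$. Then
$$S^w\subset M_{n+e}\subset\cdots\subset M_{n+1}\subset M_n
\subset b^{-1}S^w.$$
An irreducible factor of $b$ lying in $I$ has degree at least $s$. Thus
the lengths of $b^{-1}S^w/S^w$ at the height one primes of $S_I$ add up
to at most $w\mu/s<e$. Hence there is some $j$, with $n<j\leq n+e$, such
that $M_j$ and $M_{j-1}$ agree at all these primes.

Let $M'\subset b^{-1}S_I^w$ be the reflexive hull of $(M_j)_I$, i.e. the
intersection of its localizations at the height one primes. Since
$\nabla_iM_j\subset M_{j-1}$, the connection preserves $M'$. The element
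$\kappa'(1)$ is non-zero and horizontal. So $M=M'/S_I\kappa'(1)$
inherits a connection, and it is free. The map $\kappa:U_a\to M$ induced
by $\kappa'$ satisfies (i) and (ii).

Assume $\kappa(\psi)\in I^aM$. The $2\times2$ minors of the pair
$b\kappa'(\psi)$, $b\kappa'(1)$ are forms of degree at most $2\mu+l$ and
of order at least $a$, so they vanish. Thus
$b_0\kappa'(\psi)=b_1\kappa'(1)$, where $b_0\neq0$ and $b_1$ are
corresponding coordinates of $b\kappa'(1)$ and $b\kappa'(\psi)$. The
element $b_0\psi-b_1$ has degree at most $\mu+l$. By the definition of
$\kappa'$, it is killed by a non-zero form of degree at most $2\mu$. As
$3\mu+l\leq\mu_*$, it is zero. This proves (iii).
\end{proof}

\begin{prop}\label{large}
Under assumption (\ref{hyp}), every non-zero $t\in H^0(\an_X(k))$
satisfies $qt=p$ for some coprime forms $p,q$ with $\deg p\lesssim k$.
\end{prop}

\begin{proof}
It suffices to show that the polynomial $P$ of Lemma \ref{eq} is linear
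in $\theta$. Take $G,u$ from Lemma \ref{u} and $v$ from Lemma \ref{coh}.
For $n\gg0$ put $f_1=F^n$, $f_2=G^n$ and $l=nu$. The complete
intersection $W=\{f_1=f_2=0\}$ contains $X_n$, and
$\omega_W=\an_W(l-5)$. By Lemma \ref{coh} (ii) and Serre duality on $W$,
there is a form $h$ such that
$$\deg h=l-5-nv,\qquad hI^n\subset(f_1,f_2),\qquad h\notin(f_1,f_2).$$
As $(f_1,f_2)$ is unmixed, $h\notin(f_1,f_2)S_I$.

Apply Proposition \ref{conn} to $l$. Then $a+n\lesssim nd/s^2$. By Lemma
\ref{eq},
$$\psi=g^{6(a+n)}\hat t\in R^{(2a+2n)},\qquad
\deg\psi\lesssim knd/s^2\leq\varepsilon ns.$$
So $\deg\psi\leq nv/2$ if $\varepsilon$ is small. Let
$\psi'=\partial^\alpha\psi$ with $|\alpha|<a$. We claim that
$\kappa(\psi')\in IM$.

Since $hI^n\subset(f_1,f_2)$, the product $h\psi'$ is a well-defined
section on $W$. It is induced by a form $h'$, and $\deg h'\leq l-nv/2$.
On the standard affine cover of $\p^4$, choose lifts $\psi_i$ of
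$\psi'\in R^{(a+2n)}$ and write
$$h'-h\psi_i=f_1\varphi_{1i}+f_2\varphi_{2i}.$$
On overlaps, $h(\psi_i-\psi_j)\in(f_1,f_2)\ideal_X^{a+n}$. As $f_1,f_2$
is a regular sequence,
$$(\varphi_{1i}-\varphi_{1j},\ \varphi_{2i}-\varphi_{2j})
\equiv\gamma_{ij}\,(f_2,-f_1)\pmod{\ideal_X^{a+n}}$$
for suitable $\gamma_{ij}$. These are unique modulo $\ideal_X^a$,
because $f_1$ has order $n$. So they form a cocycle with values in
$\an_{X_a}(\deg h'-l)$, which is a coboundary by Lemma \ref{coh} (i).
After correcting the local solutions, we obtain homogeneous
$\varphi_1,\varphi_2\in R^{(a)}$ with
$$h'-h\psi'=f_1\varphi_1+f_2\varphi_2.$$
Applying $\kappa$, we get $h\kappa(\psi')\in(f_1,f_2)M$. Now $M$ is free
and $h\notin(f_1,f_2)S_I$, so no coordinate of $\kappa(\psi')$ is a
unit. This proves the claim.

Thus $\nabla^\alpha\kappa(\psi)\in IM$ for all $|\alpha|<a$. If an
element of $M$ has order exactly $j$, then one of its $j$-fold
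derivatives has order zero. Therefore $\kappa(\psi)\in I^aM$. By
Proposition \ref{conn} (iii) there are forms $b_0\neq0$ and $b_1$ such
that $b_0g^{6(a+n)}\hat t-b_1$ has order at least $a$ and degree less
than $as/c_0$. It vanishes by Lemma \ref{eq} (i). So $P$ divides
$b_0g^{6(a+n)}\theta-b_1$, and $P$ is linear in $\theta$.
\end{proof}

We now combine the two cases.

\begin{thm}\label{knormal}
There is an absolute constant $c$ with the following property. Let
$X\subset\p^4$ be a smooth surface of degree $d$ that is not $k$-normal,
and let $s$ be the least degree of a hypersurface containing $X$. Then:
\begin{itemize}
\item[(i)] $d\leq ck^2s^2$;
\item[(ii)] if $d>ck^8$, there are coprime forms $q,p$ of degrees
$r\geq1$ and $r+k\leq ck$ such that the curve $X\cap\{q=0\}$ lies on the
surface $\{p=q=0\}$. In this case $X$ is not a set-theoretic
intersection of hypersurfaces of degree less than $d/(ck)$.
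\end{itemize}
\end{thm}

\begin{proof}
Part (i) is Proposition \ref{small}. If (\ref{hyp}) fails, then
$s^3\lesssim kd\lesssim k^3s^2$, so $s\lesssim k^3$ and
$d\lesssim k^8$. Hence in (ii) we may assume (\ref{hyp}).

Apply Proposition \ref{large} to a section $t$ not induced by a form.
Then $r=\deg q\geq1$, and $q$ does not vanish on $X$ because $r<s$. From
$p=qt$ we see that the scheme $Z=X\cap\{q=0\}$ is contained in
$\Omega=\{p=q=0\}$. Suppose that $X$ is cut out set-theoretically in
degree $e$. Then a general element of $I_e$ contains no component of
$\Omega$, and it contains $Z$. So $rd\leq r(r+k)e$, whence
$e\geq d/(ck)$.
\end{proof}

Smooth surfaces of bounded degree in $\p^4$ form finitely many families,
so we obtain the following.

\begin{cor}
Fix $k$ and $s$. There are only finitely many families of smooth
surfaces $X\subset\p^4$ that are not $k$-normal and either lie on a
hypersurface of degree $s$ or are cut out set-theoretically in degree
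less than $(\deg X)/(ck)$.
\end{cor}

\begin{ex}
Let $X_0\subset\p^4$ be the projected Veronese surface, and let
$\varphi:\p^4\to\p^4$ be given by general forms of degree $k$. Then
$X=\varphi^{-1}(X_0)$ is a smooth surface of degree $4k^2$. Since
$\an_{\p^4}$ is a direct summand of $\varphi_*\an_{\p^4}$, the group
$H^1(\ideal_X(k))$ contains $H^1(\ideal_{X_0}(1))\neq0$. So $X$ is not
$k$-normal, and a bound for the degree in terms of $k$ alone must be at
least quadratic.
\end{ex}

\begin{rem}
We know no surface as in Theorem \ref{knormal} (ii). Showing that none
exists would give $d\leq ck^8$ for every smooth surface of $\p^4$ that
is not $k$-normal.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ao} A. Alzati and G. Ottaviani, \emph{A linear bound on the
$t$-normality of codimension two subvarieties of $\p^n$}, J. Reine
Angew. Math. 409 (1990).

\bibitem{bhpv} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
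\emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{cp} M. Chardin and P. Philippon, \emph{R\'egularit\'e et
interpolation}, J. Algebraic Geom. 8 (1999).

\bibitem{ekl} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local
positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{ef} Ph. Ellia and C. Folegatti, \emph{On smooth surfaces in
$\p^4$ containing a plane curve}, arXiv:math/0310486.

\bibitem{efg} Ph. Ellia, D. Franco and L. Gruson, \emph{Smooth divisors
of projective hypersurfaces}, arXiv:math/0507409.

\bibitem{ep} G. Ellingsrud and Ch. Peskine, \emph{Sur les surfaces
lisses de $\p^4$}, Invent. Math. 95 (1989).

\bibitem{harris} J. Harris, \emph{Curves in projective space} (with the
collaboration of D. Eisenbud), Presses de l'Universit\'e de Montr\'eal,
1982.

\bibitem{hart} R. Hartshorne, \emph{Cohomological dimension of algebraic
varieties}, Ann. of Math. 88 (1968).

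\bibitem{hl} D. Huybrechts and M. Lehn, \emph{The geometry of moduli
spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{ilic} B. Ilic, \emph{Geometric properties of the double-point
divisor}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{katz} N. Katz, \emph{Nilpotent connections and the monodromy
theorem}, Publ. Math. IH\'ES 39 (1970).

\bibitem{koelblen} L. Koelblen, \emph{Surfaces de $\p^4$ trac\'ees sur
une hypersurface cubique}, J. Reine Angew. Math. 433 (1992).

\bibitem{mumford} D. Mumford, \emph{The topology of normal singularities
of an algebraic surface and a criterion for simplicity}, Publ. Math.
IH\'ES 9 (1961).

\bibitem{nr} D. Naie and I. Reider, \emph{Surfaces in $\p^4$ lying on
small degree hypersurfaces}, arXiv:1609.03706.

\bibitem{pls} Th. Peternell, J. Le Potier and M. Schneider,
\emph{Vanishing theorems, linear and quadratic normality}, Invent. Math.
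87 (1987).

\bibitem{roth} L. Roth, \emph{On the projective classification of
surfaces}, Proc. London Math. Soc. 42 (1937).

\bibitem{severi} F. Severi, \emph{Intorno ai punti doppi impropri di una
superficie generale dello spazio a quattro dimensioni, e a' suoi punti
tripli apparenti}, Rend. Circ. Mat. Palermo 15 (1901).

\bibitem{walsh} M. N. Walsh, \emph{The polynomial method over
varieties}, arXiv:1811.07865.

\bibitem{zak} F. L. Zak, \emph{Tangents and secants of algebraic
varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
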